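\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hk{\mathcal{K}}
\def\hr{\mathcal{R}}
\def\hu{\mathcal{U}}
\def\hz{\mathcal{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\one{\mathbf{1}}
\def\KL{\mathrm{KL}}
\def\Ent{\mathrm{Ent}}
\def\Var{\mathrm{Var}}

\begin{document}
\title{\bf\Large Maximum degree and diversity of intersecting families near the middle layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of a family of subsets of $[n]$ is its size minus its maximum degree. Katona asked how large the diversity of an intersecting family can be. For $k$-graphs with $n\geq 4k$ and $n$ large the answer is known. We treat the opposite end of the range. If $n>2k$ and $\varepsilon=(n-2k)/n$ tends to zero, at any rate, then the maximum diversity is
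$\frac12\binom{n-1}{k}\left(1-(1+o(1))\varepsilon\log_2\frac1\varepsilon\right)$.
For non-uniform families it is $2^{n-2}\left(1-(1+o(1))\frac{\log_2n}{n}\right)$. Both results follow from a sharp influence inequality for odd functions (Theorem 1.7), which is false for general balanced functions. The proof rests on a structure theorem for functions that are tight, up to a constant factor, in the Kahn--Kalai--Linial theorem. It reduces the problem to Landau's inequality for the scores of a tournament.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $2^{[n]}$ and $\binom{[n]}{k}$ consist of all subsets and all $k$-subsets of $[n]$. A family $\hf\subset2^{[n]}$ is {\it intersecting} if $F\cap F'\neq\emptyset$ for all $F,F'\in\hf$. The subject begins with the following theorem.

\begin{thm}[Erd\H{o}s--Ko--Rado \cite{EKR}]
If $n\geq2k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then $|\hf|\leq\binom{n-1}{k-1}$.
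\end{thm}

The bound is attained by a star, in which one element lies in every set. To measure the distance from a star, put $\hf(i)=\{F\setminus\{i\}\colon i\in F\in\hf\}$, $\hf(\bar i)=\{F\in\hf\colon i\notin F\}$ and
\[
\varrho(\hf)=\max_i\frac{|\hf(i)|}{|\hf|},\qquad \gamma(\hf)=\min_i|\hf(\bar i)|=(1-\varrho(\hf))|\hf|.
\]
The number $\gamma(\hf)$ is the {\it diversity} of $\hf$. Let $\gamma(n,k)$ and $\gamma(n)$ be its maxima over intersecting families in $\binom{[n]}{k}$ and in $2^{[n]}$.

Frankl and Wang \cite{FW} proved that large intersecting $k$-graphs have large $\varrho$ as soon as $n/k$ exceeds an explicit constant. A principal use of such bounds is Katona's problem of finding $\gamma(n,k)$. Lemons and Palmer \cite{LP} showed that $\gamma(n,k)=\binom{n-3}{k-2}$ for $n>6k^3$. The condition was weakened to $n>Ck$ by Kupavskii \cite{Ku}, to $n>36k$ by Frankl and Wang \cite{FW2}, and to $n\geq\max\{4k,6000\}$ by Zhang \cite{Zh}. Huang \cite{Hu} showed that the formula fails for large $k$ when $n/k$ is a constant between $3$ and $2+\sqrt3$, and he asked for $\gamma(n)$.

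Much less is known about $\gamma(n)$, and about $\gamma(n,k)$ for $n$ close to $2k$. These are questions about influences. For $f\colon\{-1,1\}^n\to\mathbb R$ set
\[
D_if(x)=\tfrac12\left(f(x^{i\to1})-f(x^{i\to-1})\right),\qquad I_i(f)=\E|D_if|,\qquad I(f)=\sum_iI_i(f).
\]
We call $f$ {\it odd} if $f(-x)=-f(x)$. Throughout, $\log$ is to the base $2$.

\begin{prop}\label{prop-dict}
Let $\hu\subset2^{[n]}$ be maximal intersecting, and let $f$ be $1$ on $\hu$ and $-1$ elsewhere. Then $f$ is odd and increasing, and with $\delta=\max_iI_i(f)$,
\[
\gamma(\hu)=2^{n-2}(1-\delta),\qquad \varrho(\hu)=\tfrac12(1+\delta).
\]
\end{prop}
\begin{proof}
$\hu$ is an up-set containing exactly one set of each complementary pair. Hence $|\hu(i)|+|\hu(\bar i)|=2^{n-1}$ and $|\hu(i)|-|\hu(\bar i)|=2^{n-1}I_i(f)$.
\end{proof}

The theorem of Kahn, Kalai and Linial \cite{KKL} gives $\delta\geq(\frac12-o(1))\frac{\ln n}{n}$; see \cite{FS} for the constant and \cite{OW} for a version on $k$-sets. In the other direction, a family of Kalai that compares the runs of ones and of zeros on a cycle has $\delta=O(\frac{\log n}{n})$. Lifshitz observed that it also yields $k$-graphs of large diversity for $n$ close to $2k$ (see \cite{Ku} for both facts). We use the following variant of this idea.

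\begin{example}\label{ex-race}
For subsets $S\neq\emptyset$ and $X$ of $\mathbb Z_N$ let
\[
v_S(X)=\one\{X\text{ contains a translate of }S\}-\one\{X^c\text{ contains a translate of }S\}.
\]
Given $S_1,S_2,\ldots$, let $\hr$ consist of the sets $X$ for which the first non-zero term of $v_{S_1}(X),v_{S_2}(X),\ldots$ exists and equals $1$. Each $v_S$ is increasing and changes sign under complementation. Hence $\hr$ is an up-set with no complementary pair, so it is intersecting. It is also invariant under translation.
\end{example}

Our main results say that for suitable $S_1,S_2,\ldots$ this example is optimal, including the constant in the second term.

\begin{thm}\label{main-1}
As $n\to\infty$,
\[
\gamma(n)=2^{n-2}\left(1-(1+o(1))\frac{\log n}{n}\right).
\]
Equivalently, the least value of $\varrho$ on maximal intersecting families in $2^{[n]}$ is $\frac12+(1+o(1))\frac{\log n}{2n}$.
\end{thm}

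\begin{thm}\label{main-2}
Let $n>2k$ and $\varepsilon=\frac{n-2k}{n}$. As $\varepsilon\to0$,
\[
\gamma(n,k)=\frac12\binom{n-1}{k}\left(1-(1+o(1))\,\varepsilon\log\frac1\varepsilon\right).
\]
\end{thm}

Theorem \ref{main-2} includes the case $n=2k+1$. It has a consequence for the regular families studied by Ihringer and Kupavskii \cite{IK} and the symmetric ones studied by Ellis, Kalai and Narayanan \cite{EKN}.

\begin{cor}\label{cor-reg}
Fix $d\geq1$ and let $n=2k+d\to\infty$. The largest intersecting family in $\binom{[n]}{k}$ with all degrees equal has size $\frac12\binom nk\left(1-(d+o(1))\frac{\log n}{n}\right)$. The same holds for families with a transitive automorphism group.
\end{cor}

The upper bounds all come from one inequality.

\begin{thm}\label{main-3}
For every $\eta>0$ there is $\delta_0>0$ with the following property. If $f\colon\{-1,1\}^n\to[-1,1]$ is odd, $\E f^2\geq1-\delta_0$ and $\max_iI_i(f)\leq\delta\leq\delta_0$, then
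\[
I(f)\geq(1-\eta)\log\frac1\delta.
\]
\end{thm}

The nearly balanced tribes functions of Ben-Or and Linial \cite{BL} have $I(f)\sim\ln\frac1\delta\approx0.69\log\frac1\delta$. So no version of the Kahn--Kalai--Linial theorem for balanced functions can give Theorem \ref{main-3}, and the intersection property has to enter the proof.

In Section 2 we show that after a random restriction a function with $I(f)\leq\log\frac1\delta$ is governed by rare events on disjoint blocks of coordinates. Some of these events are increasing and the others are decreasing. For odd $f$ the two kinds behave like two independent players in a tournament, and in Section 3 we adapt Landau's counting argument \cite{La} to bound their scores. Random restrictions were used to reprove the Kahn--Kalai--Linial theorem in \cite{KKKMS}. Lemma \ref{lem-scale} is a form of the pinning argument of \cite{Mo,RT}.

We now list the tools; see \cite{OD,BLM}. Write $x^i$ for $x$ with the $i$th sign changed and $\E_B$ for the average over the coordinates in $B$. The operator $T_s$ multiplies $\prod_{i\in A}x_i$ by $s^{|A|}$.

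\smallskip\noindent{\bf Poincar\'e.} $\Var f\leq\sum_i\E(D_if)^2$ and $\E|f-\E f|\leq I(f)$.

\smallskip\noindent{\bf Bonami.} $\|T_sf\|_2\leq\|f\|_{1+s^2}$ for $0\leq s\leq1$.

\smallskip\noindent{\bf Harris.} If $f$ is increasing and $g$ is decreasing, then $\E fg\leq\E f\,\E g$.

\smallskip\noindent{\bf Harper.} If $S$ has measure $a$, then $\sum_i\E|\one_S(x)-\one_S(x^i)|\geq2a\log\frac1a$.

\smallskip\noindent{\bf Entropy.} For $Y>0$ put $\Ent\,Y=\E Y\ln Y-\E Y\ln\E Y$. Then $\Ent\,Y\leq\E[Y\ln(Y/a)-Y+a]$ for every $a>0$. If $Y$ is a function of independent variables, then $\Ent\,Y$ is at most the sum of the expected entropies in the single variables.

\smallskip
Let $\KL$ be relative entropy in bits. The negative part of $\log(\nu/\pi)$ has $\nu$-expectation at most $1$, and every event $A$ satisfies
\begin{equation}\label{eq-KL}
\nu(A)\log\frac1{\pi(A)}\leq\KL(\nu\|\pi)+1.
\end{equation}
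Let $\pi_b$ be the product measure on a cube with mean vector $b$, and put $\kappa(b)=\KL(\pi_b\|\pi_0)=\sum_j\kappa(b_j)$. The function $\kappa$ is convex, and $|b|^2/2\leq\kappa(b)\leq|b|^2$ in the Euclidean norm. If $\nu$ has mean $b$, then
\begin{equation}\label{eq-chain}
\KL(\nu\|\pi_0)=\kappa(b)+\KL(\nu\|\pi_b).
\end{equation}
Hoeffding's inequality states that $\pi_b(\langle u,x-b\rangle\geq a)\leq e^{-a^2/2}$ for $|u|=1$ and $a\geq0$.

Finally we need hypercontractivity for erasures, which was studied by Nair and Wang \cite{NW}. The following version has a short proof.

\begin{lem}\label{lem-erase}
Let $L$ contain each element of $[n]$ independently with probability $t$. For $\psi\colon\{-1,1\}^n\to[0,1]$ and $0<\lambda<\frac12$,
\[
\E(\E_L\psi)^{1+\lambda}\leq(\E\psi)^{1+t\lambda(1-2\lambda)}.
\]
\end{lem}
\begin{proof}
Put $q=1+\lambda$, $t'=2^{-\lambda}t$ and $p=q-t'\lambda$. Then $q/p\geq1+t\lambda(1-2\lambda)$, so it suffices to prove $\|\E_L\psi\|_q\leq\|\psi\|_p$, where the left norm averages over $L$ too. As $p\leq q$, this inequality tensorizes. So let $n=1$ and, by scaling and continuity, $\psi=e^{ax}/\cosh a$.

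The function $s\mapsto\ln\|\psi\|_s$ vanishes at $1$. It is concave, having derivative $\int_0^ay\cosh^{-2}(sy)\,dy$. With $z=\E\psi^q\in[1,2^\lambda]$ we get
\[
\|\psi\|_p^q\geq z^{1-t'}\geq z-t'z\ln z\geq z-t(z-1)=\|\E_L\psi\|_q^q.\qedhere
\]
\end{proof}

\section{Random restrictions and the block structure}

In this section $f\colon\{-1,1\}^n\to[-1,1]$ runs through a sequence of increasing functions with
\begin{equation}\label{eq-hyp}
\max_iI_i(f)\leq2^{-w},\qquad I(f)\leq w,\qquad w\to\infty.
\end{equation}
Oddness is not needed yet. Fix $0<\tau<\frac1{16}$; constants $C$ may depend on $\tau$. Put
\[
h=(1-\tau)T_{e^{-\tau/w}}f,\qquad \psi_i=D_ih.
\]
Then $0\leq\psi_i\leq1$ and $\E\psi_i\leq I_i(f)$. Since $\sum_A|A|\hat f(A)^2\leq w$, we have $\E h^2\geq\E f^2-4\tau$. Bessel's inequality for $f$ under $\pi_{sx}$, with $s=e^{-\tau/w}$, gives $(1-s^2)\sum_i(T_sD_if(x))^2\leq1$. Thus
\begin{equation}\label{eq-grad}
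\sum_i\psi_i(x)^2\leq Cw\quad\text{for every }x.
\end{equation}
For $0<\eta\leq1$ let $g_i=\min\{\psi_i,\eta\}$. Then $\|g_i\|_2^2\leq\eta I_i(f)$ and $\sum_A|A|^2\hat\psi_i(A)^2\leq Cw^2I_i(f)$. By Cauchy--Schwarz,
\begin{equation}\label{eq-hess}
\sum_{i,j}\E[D_j\psi_i\,D_jg_i]=\sum_i\sum_A|A|\hat\psi_i(A)\hat g_i(A)\leq C\sqrt\eta\,w^2.
\end{equation}
Every integrand on the left is non-negative. The case $\eta=1$ reads $\sum_{i,j}\E(D_j\psi_i)^2\leq Cw^2$.

Let $L$ contain each coordinate independently with probability $t=c/w$, where $c$ will be chosen below. A {\it cell} is a choice of $L$ and of the coordinates outside $L$; we identify it with $\{-1,1\}^L$. From now on $\E$ averages over both $L$ and $x$, while $\E_L$ and norms of functions refer to one cell. In each cell define
\[
m_i=\E_L\psi_i^2,\qquad \nu_i=\frac{\psi_i^2}{m_i}\pi_0,\qquad b_i=(b_{ij})_{j\in L}=\text{the mean of }\nu_i,
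\]
with $\nu_i=\pi_0$ if $m_i=0$. We use two measures, one on points with a marked index and one on cells with a marked pair:
\[
\PP(\mathcal E)=\frac1c\,\E\sum_{i\in L}\psi_i(x)^2\one_{\mathcal E},\qquad
\QQ(\mathcal E)=\frac1{c^2}\,\E\sum_{i,j\in L}m_ib_{ij}^2\one_{\mathcal E}.
\]
Since $\E\sum_{i\in L}\psi_i\leq c$, the mass of $\PP$ is at most $1$. A set is {\it negligible} if its measure tends to zero. ``Almost all $(x,i)$'' and ``almost all $i$'' refer to $\PP$, and ``almost all pairs'' refers to $\QQ$.

\begin{lem}\label{lem-scale}
There is $c\in[w^{1/2},w^{2/3}]$ such that
\[
\int\KL(\nu_i\|\pi_{b_i})\,d\PP\leq\frac{Cc}{\log w}\qquad\text{and}\qquad\int|b_i|^2\,d\PP\leq Cc.
\]
\end{lem}
\begin{proof}
Consider the non-negative polynomial
\[
\Phi(t)=\sum_{i\in[n]}\E[m_i\KL(\nu_i\|\pi_0)]=\sum_{i\in[n]}\E[\psi_i^2\log\psi_i^2-m_i\log m_i],\qquad 0\leq t\leq 1.
\]
Deleting $j$ from $L$ replaces $m_i$ by $m_i(1+b_{ij}x_j)$. Differentiation therefore gives $t\Phi'(t)=\sum_i\E[m_i\kappa(b_i)]$. Also $\Phi(0)=0$ and $\Phi'(0)\leq4\sum_{i,j}\E(D_j\psi_i)^2\leq Cw^2$.

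As $\psi_i$ does not depend on $x_i$, the $i$th summands are unaffected by whether $i\in L$. So \eqref{eq-chain} yields
\[
\frac1c\int\KL(\nu_i\|\pi_{b_i})\,d\PP=\frac{\Phi-t\Phi'}{tw^2}=-\frac t{w^2}\left(\frac\Phi t\right)'.
\]
This quantity is non-negative, and its integral against $dt/t$ is at most $\Phi'(0)/w^2\leq C$. Averaging over $w^{-1/2}\leq t\leq w^{-1/3}$ gives the first bound. The second follows from $\int\kappa(b_i)\,d\PP\leq\Phi(t)/w\leq t\Phi'(0)/w$.
\end{proof}

Fix this $c$. Lemma \ref{lem-erase} with $\lambda=c^{-1/3}$ and Markov's inequality give
\begin{equation}\label{eq-rare}
\sum_{i\in[n]}\E\left[\psi_i\,\one\{\E_L\psi_i>2^{-c+3c^{2/3}}\}\right]\leq w2^{-c^{1/3}}.
\end{equation}
The right side is smaller than every fixed power of $1/w$. Put $\zeta=(\log w)^{-1/2}$. Call $i\in L$ {\it good} in a cell if $\KL(\nu_i\|\pi_{b_i})\leq\zeta c$ and $\kappa(b_i)\geq(1-\tau/2)c$.

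\begin{lem}\label{lem-typ}
Almost all $i$ are good. Let $u_i$ be unit vectors depending only on the cell and on $i$. Then almost all $(x,i)$ satisfy
\[
\psi_i(x)\geq1/c,\qquad\nu_i(x)\leq2^{\zeta c}\pi_{b_i}(x),\qquad\langle u_i,x-b_i\rangle=o(\sqrt c).
\]
\end{lem}
\begin{proof}
The first condition fails on a set of measure at most $1/c$. The second follows from Lemma \ref{lem-scale} by Markov's inequality, and the third follows from the second by Hoeffding's inequality.

By \eqref{eq-rare} and $m_i\leq\E_L\psi_i$, we have $\log(\psi_i(x)^2/m_i)\geq(1-o(1))c$ for almost all $(x,i)$. Hence $\KL(\nu_i\|\pi_0)\geq(1-o(1))c$ for almost all $i$. Now apply \eqref{eq-chain} and Lemma \ref{lem-scale}.
\end{proof}

The next lemma is the key step. Roughly speaking, if $x_j$ is biased under $\nu_i$, then $\nu_i$ inherits the biases of $\nu_j$.

\begin{lem}\label{lem-her}
{\rm(i)} If a set of indices $j$ is negligible, then so is the set of pairs $(i,j)$ with $j$ in it.

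{\rm(ii)} Let $u_j$ be unit vectors depending only on the cell and on $j$. Then $\langle u_j,b_i-b_j\rangle=o(\sqrt c)$ for almost all pairs $(i,j)$.
\end{lem}
\begin{proof}
Let $\hb$ be a negligible set of marked points. In a cell, let $\Omega_{ij}$ be the set of $x$ with $(x,i)\notin\hb$ and $(x,j)\notin\hb$.

\begin{claim}\label{cl-omega}
Almost all pairs satisfy $\nu_i(\Omega_{ij})\geq1/c$.
\end{claim}
\begin{proof}
Note that $D_j\psi_i=D_i\psi_j$. Let $d_{ij}(x)=|D_j\psi_i(x)|$ if $x_i$ and $x_j$ both equal the sign of $D_j\psi_i(x)$, and let $d_{ij}(x)=0$ otherwise. Then $d_{ij}=d_{ji}\leq\min\{\psi_i,\psi_j\}$, and $d_{ij}(x)\neq0$ implies $\psi_i(x)\geq\psi_i(x^j)$. Therefore
\[
m_i|b_{ij}|=\left|\E_L[(\psi_i(x)+\psi_i(x^j))D_j\psi_i]\right|\leq8\,\E_L[\psi_id_{ij}].
\]
Cauchy--Schwarz on $\Omega_{ij}$ and on its complement gives
\[
m_ib_{ij}^2\leq128\left(\nu_i(\Omega_{ij})\,\E_Ld_{ij}^2+\E_L[d_{ij}^2\one_{\Omega_{ij}^c}]\right).
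\]
For the pairs with $\nu_i(\Omega_{ij})<1/c$, the first term contributes $O(1/c)$ to $\QQ$, by \eqref{eq-hess}. By the symmetry of $d_{ij}$ it remains to show that
\[
\frac1{c^2}\,\E\sum_{i,j\in L}d_{ij}^2\,\one\{(x,i)\in\hb\}\to0.
\]
By \eqref{eq-hess}, the terms with $\psi_i(x)\leq\eta$ contribute at most $C\sqrt\eta$. The others contribute at most $\eta^{-2}\int_\hb Z\,d\PP$, where $Z=c^{-1}\sum_{j\in L\setminus\{i\}}\psi_j(x)^2$. For fixed $(x,i)$ the second moment of $Z$ over $L$ is bounded, by \eqref{eq-grad}. So this part is at most $C\eta^{-2}\PP(\hb)^{1/2}$. As $\eta$ is arbitrary, the claim follows.
\end{proof}

Part (i) is the case in which $\hb$ depends only on the cell and the index. For (ii), fix $\eta>0$ and let $\hb$ consist of the $(x,i)$ with $\nu_i(x)>2^{\zeta c}\pi_{b_i}(x)$ or $|\langle u_i,x-b_i\rangle|>\eta\sqrt c$. By Claim \ref{cl-omega}, almost all pairs have $\pi_{b_i}(\Omega_{ij})\geq2^{-\zeta c}/c>2e^{-\eta^2c/2}$. So some $x\in\Omega_{ij}$ satisfies $|\langle u_j,x-b_i\rangle|\leq\eta\sqrt c$. As $(x,j)\notin\hb$, we get $|\langle u_j,b_i-b_j\rangle|\leq2\eta\sqrt c$.
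\end{proof}

We can now prove the structure theorem.

\begin{thm}\label{thm-blocks}
There is $\sigma=\sigma(\tau)>0$ such that the following holds with $r=\sigma\sqrt c$. Each cell has pairwise disjoint blocks $B\subset L$, each labelled positive or negative, and functions $\ell_B(x)=\langle u_B,x\rangle-\theta_B$. Here $\theta_B\geq0$, and $u_B$ is a unit vector supported on $B$ whose non-zero entries have the sign of $B$. Moreover:
\begin{itemize}
\item[\rm(a)] The set $H_B=\{\ell_B>0\}$ has measure at most $2^{-(1-\tau)c}$.
\item[\rm(b)] Each $j\in B$ is good, and $b_j$ is within $6r$ of a vector whose non-zero entries have the sign of $B$.
\item[\rm(c)] There is a partial map $i\mapsto B(i)$, depending only on the cell, such that for almost all $(x,i)$ the block $B(i)$ is defined and $\ell_{B(i)}(x)\geq7r$.
\end{itemize}
\end{thm}
\begin{proof}
Let $\hk=\{a\in[-1,1]^L\colon\kappa(a)\leq(1-\tau)c\}$. In one variable, $\kappa(y)/y^2$ extends to a continuous positive function on $[-1,1]$. Treating separately the coordinates where $|a_j-b_j|$ is small compared with $|b_j|$, we obtain $\kappa(b)\leq(1+\tau/4)\kappa(a)+C|a-b|^2$. So we can choose $\sigma$ such that $b_i$ has distance at least $20r$ from $\hk$ whenever $i$ is good.

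Let $N_i$ be the set of good $j$ with $|b_j-b_i|\leq r$. A good index $i$ is a {\it root} if the restriction of $b_i$ to $L\setminus N_i$ has norm at most $r$. Choose a maximal collection of roots $\rho$ whose sets $N_\rho$ are pairwise disjoint. Every root $i$ has $N_i\cap N_\rho\neq\emptyset$ for some chosen $\rho$. We {\it attach} $i$ to one such $\rho$; then $|b_i-b_\rho|\leq2r$.

Write the restriction of $b_\rho$ to $N_\rho$ as $v^+-v^-$, where $v^\pm\geq0$ have disjoint supports. Call $\rho$ {\it mixed} if $|v^+|>4r$ and $|v^-|>4r$.

\begin{claim}\label{cl-mixed}
The roots attached to a mixed $\rho$ are negligible.
\end{claim}
\begin{proof}
Let $\rho$ be mixed, $B=N_\rho$ and $H^\pm=\{\pm\langle v^\pm,x\rangle\geq r|v^\pm|\}$. These events depend only on $x_B$ and have measure at most $e^{-r^2/2}$. The first is increasing and the second is decreasing. Harris's inequality, applied to the positive and negative parts of $g=h-\E_Bh$, gives
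\[
\E_L[|g|\one_{H^+\cap H^-}]\leq e^{-r^2/2}\,\E_L|g|\leq e^{-r^2/2}\sum_{j\in B}\E_L\psi_j.
\]
By Lemma \ref{lem-typ}, apart from a negligible set, the $(x,j)$ with $j$ in such a set $B$ satisfy $\psi_j(x)\geq1/c$ and $x,x^j\in H^+\cap H^-$. At any point at most $Cwc^2$ indices have $\psi_j\geq1/c$, by \eqref{eq-grad}. Also $\psi_j(x)^2\leq\frac12(|g(x)|+|g(x^j)|)$. Summing over the disjoint sets $B$, we see that these $(x,j)$ have measure at most $Cwc^2e^{-r^2/2}=o(1)$.

So the indices in these sets $B$ are negligible. A root $i$ attached to $\rho$ has $\sum_{j\in B}b_{ij}^2\geq4r^2=4\sigma^2c$. The claim now follows from Lemma \ref{lem-her}(i).
\end{proof}

The blocks are the sets $B=N_\rho$ with $\rho$ chosen and not mixed. Call $B$ positive if $|v^-|\leq4r$ and negative otherwise. We treat positive blocks; the other case is symmetric.

We have $|b_\rho-v^+|\leq5r$, which proves (b). The vector $v^+$ has distance at least $15r$ from the convex set $\hk$. So there is a unit vector $u_B$ with
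\[
\langle u_B,v^+\rangle\geq\theta_B+15r,\qquad\text{where }\theta_B=\max_{a\in\hk}\langle u_B,a\rangle\geq0.
\]
Since $\hk$ is invariant under sign changes, we may delete the negative entries of $u_B$ and those outside $B$, and then renormalize. If $H_B$ is non-empty, its barycentre lies outside $\hk$. So (a) follows from \eqref{eq-chain}, applied to the uniform measure on $H_B$.

In a cell that has blocks, let $B(i)$ maximize $\ell_B(b_i)$ and let $G(i)$ be the maximum. In other cells put $G(i)=-\infty$. By Claim \ref{cl-mixed}, almost all roots have $G(i)\geq15r-7r=8r$.

\begin{claim}\label{cl-ind}
For each fixed integer $M\geq0$, almost all $i$ with $|b_i|^2\leq Mr^2/2$ satisfy $G(i)\geq(8-o(1))r$.
\end{claim}
\begin{proof}
For $M=0$ these indices are not good. Let $M\geq1$ and assume the claim for $M-1$. Suppose that for some fixed $\eta>0$ the indices with $|b_i|^2\leq Mr^2/2$ and $G(i)<(8-\eta)r$ are not negligible. Almost all of them are good and are not roots, so they satisfy $\sum_{j\notin N_i}b_{ij}^2>\sigma^2c$. Thus the pairs $(i,j)$ with such an $i$ and with $j\notin N_i$ are not negligible.

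In almost all of these pairs $j$ is good, so that $|b_i-b_j|>r$. Lemma \ref{lem-her}(ii) with $u_j=b_j/|b_j|$ gives $|b_j|\leq|b_i|+o(\sqrt c)$ and
\[
|b_j|^2=|b_i|^2-|b_i-b_j|^2+o(c)\leq(M-1)r^2/2.
\]
By the induction hypothesis and Lemma \ref{lem-her}(i), almost all of the pairs have $G(j)\geq(8-o(1))r$. Lemma \ref{lem-her}(ii) with $u_j=u_{B(j)}$ then gives $G(i)\geq(8-o(1))r$, a contradiction.
\end{proof}

By Lemma \ref{lem-scale} the indices with $|b_i|^2>Mr^2/2$ have measure at most $C/M$. Hence $G(i)\geq(8-o(1))r$ for almost all $i$. Lemma \ref{lem-typ} with $u_i=u_{B(i)}$ gives (c).
\end{proof}

\section{Tournament scores and the proof of Theorem \ref{main-3}}

We keep the setting of Section 2 and assume in addition that $f$, and hence $h$, is odd. Write $\psi_i=\psi_i'+\psi_i''$, where $\psi_i'=\psi_i\one\{\ell_{B(i)}\geq7r\}$, with $\psi_i'=0$ if $B(i)$ is undefined. By Theorem \ref{thm-blocks}(c),
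\[
\vartheta:=\frac1c\,\E\sum_{i\in L}\|\psi_i''\|_2^2\to0.
\]
Let $K\to\infty$ so slowly that $K^2(\vartheta+1/c)\to0$. For $i\in L$ put
\[
\omega_i^\pm=1-\max_{u\geq0,\ |u|=1}\nu_i\left(\pm\langle u,x\rangle\leq-7r\right).
\]
In each cell let $S^\pm$ be the operator that multiplies $\prod_{i\in A}x_i$ by $\exp(-\frac Kc\sum_{i\in A}\omega_i^\pm)$. These are self-adjoint Markov operators, and $|D_iS^\pm g|\leq S^\pm|D_ig|$. As each $\psi_i$ is even, the map $x\mapsto-x$ exchanges $S^+$ and $S^-$. Informally, $S^-$ resamples the decreasing rare events, so $S^-h$ is the score of the increasing ones. It matters that $S^\pm$ do not depend on how the blocks were chosen.

If $B(i)$ is negative or undefined, the definition gives
\begin{equation}\label{eq-omega}
\omega_i^+m_i\leq\|\psi_i''\|_2^2.
\end{equation}
If $B$ is positive, then $\omega_j^+\geq\frac12$ for all $j\in B$, by Theorem \ref{thm-blocks}(b), Hoeffding's inequality and \eqref{eq-KL}. Suppose $g$ is supported on $H_B$. The inequalities of Bonami and H\"older in the coordinates of $B$, together with Theorem \ref{thm-blocks}(a), give
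\[
\|S^+g\|_2\leq(2^{-c/2})^{\frac12\tanh(K/2c)}\|g\|_2\leq2^{-K/10}\|g\|_2.
\]
The same holds for negative blocks and $S^-$. So for every $i\in L$,
\begin{equation}\label{eq-kill}
\min\{\|S^+\psi_i\|_2,\|S^-\psi_i\|_2\}\leq2^{-K/10}\sqrt{m_i}+\|\psi_i''\|_2.
\end{equation}

The first lemma says that the scores are no more spread out than in a transitive tournament.

\begin{lem}\label{lem-landau}
For every continuous convex $\Gamma\colon[-1,1]\to\mathbb R$,
\[
\E\,\Gamma(S^\pm h)\leq\frac12\int_{-1}^1\Gamma(y)\,dy+o(1).
\]
\end{lem}
\begin{proof}
Put $X=S^-h$. As $S^+h$ has the law of $-X$, it suffices to treat $X$. Fix a Lipschitz function $a\colon[-1,1]\to[0,1]$, on which constants may now depend. Let $Y=S^-(a(X))$ and $Y'(x)=Y(-x)$. We show that $Y$ and $Y'$ are nearly uncorrelated given $L$.

\begin{claim}\label{cl-cov}
$\E\left|\E_L[YY']-\E_LY\,\E_LY'\right|\to0$.
\end{claim}
\begin{proof}
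The covariance in a cell equals $\sum_{i\in L}\int_0^1\E_L[D_iY\cdot T_sD_iY']\,ds$. We have $|D_iY|\leq C(S^-)^2\psi_i$ and $|D_iY'|\leq C(S^+)^2\psi_i$. All the operators involved have Fourier multipliers in $[0,1]$. So the absolute value of the integrand is at most
\[
C\min\left\{\|S^+\psi_i\|_2\|S^-\psi_i\|_2,\ \E_L[\psi_iT_s\psi_i]\right\}.
\]
By \eqref{eq-kill} and Cauchy--Schwarz, the range $s\geq1-K/c$ contributes at most $CK(2^{-K/10}+\sqrt\vartheta)$ in expectation. If $\E_L\psi_i\leq2^{-c/2}$, then Bonami's inequality gives
\[
\E_L[\psi_iT_s\psi_i]\leq(\E_L\psi_i)^{2/(1+s)}\leq2^{-c(1-s)/4}\,\E_L\psi_i.
\]
So these indices contribute at most $C2^{-K/4}$ in the range $s<1-K/c$. The remaining indices contribute $o(1)$ by \eqref{eq-rare}.
\end{proof}

For fixed $L$, let $z$ denote the coordinates outside $L$, and put $\Theta(z)=\E_LY=\E_La(X)$.

\begin{claim}\label{cl-conc}
$\E\,\Var(\Theta\mid L)\to0$.
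\end{claim}
\begin{proof}
Let $\hz$ be the set of $z$ with $\sum_{i\in L}\E_L\psi_i\leq w$. The probability that $z\notin\hz$ is at most $c/w=o(1)$. We mark objects in the cell $z$ by a subscript, and put $\Delta(z,z')=\|h_z-h_{z'}\|_1$.

Let $z,z'\in\hz$, $g=h_z-h_{z'}$ and $\Delta=\Delta(z,z')$. For $\eta>0$,
\[
(D_ig)^2\leq\eta|D_ig|+\frac{|g(x)|+|g(x^i)|}{2\eta}(D_ig)^2.
\]
By \eqref{eq-grad} this gives $\sum_{i\in L}\|D_ig\|_2^2\leq2\eta w+Cw\Delta/\eta$, which is at most $Cw\Delta^{1/2}$ for the best $\eta$. Next, $|\omega^-_{i,z}-\omega^-_{i,z'}|$ is at most the total variation distance between $\nu_{i,z}$ and $\nu_{i,z'}$. Hence Parseval's identity and Cauchy--Schwarz give
\[
\|(S^-_z-S^-_{z'})h_z\|_2^2\leq\frac Kc\sum_{i\in L}m_{i,z}|\omega^-_{i,z}-\omega^-_{i,z'}|\leq\sum_{i\in L}\|\psi_{i,z}^2-\psi_{i,z'}^2\|_1\leq Cw\Delta^{1/4}.
\]
It follows that $|\Theta(z)-\Theta(z')|\leq Cw\Delta^{1/8}\leq C/w+Cw^{15}\Delta$.

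For arbitrary $z$, let $\tilde\Theta(z)$ be the minimum of $1$ and of the numbers $\Theta(z')+Cw^{15}\Delta(z,z')$, $z'\in\hz$. Then $|\tilde\Theta-\Theta|\leq C/w$ on $\hz$, and $|D_j\tilde\Theta|\leq Cw^{15}\E_L\psi_j$ for $j\notin L$. By Poincar\'e's inequality and \eqref{eq-rare},
\[
\E\,\Var(\tilde\Theta\mid L)\leq Cw^{30}\sum_j\E(\E_L\psi_j)^2\leq Cw^{31}\left(2^{-c/2}+2^{-c^{1/3}}\right)\to0.\qedhere
\]
\end{proof}

Let $p_L=\E[a(X)\mid L]$. Since $\E_LY'=\Theta(-z)$, the two claims give $\E YY'=\E p_L^2+o(1)$. The function $hYY'$ is odd, so it has mean zero. As $h\leq1$,
\[
\E[Xa(X)]=\E[hY]=\E[hY(1-Y')]\leq\E[Y(1-Y')]=\E[p_L-p_L^2]+o(1).
\]
Thus $\E[(X-s)a(X)]\leq(1-s)^2/4+o(1)$ for every $s\in[-1,1]$. Letting $a$ approximate the indicator of $(s,1]$, we obtain
\[
\E(X-s)_+\leq\frac{(1-s)^2}{4}+o(1)=\frac12\int_{-1}^1(y-s)_+\,dy+o(1).
\]
Also $\E X=0$. This proves the lemma, because $\Gamma$ is a uniform limit of sums of an affine function and positive multiples of functions $(y-s)_+$.
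\end{proof}

Put $q=(1-h)/2$. This function is decreasing, takes values in $[\tau/2,1]$, and satisfies $|q(x)-q(x^i)|=\psi_i(x)$. Let $V^+$ and $V^-$ be the unions of the positive and of the negative blocks.

\begin{lem}\label{lem-ent}
With $q^*=S^+q$,
\[
\E[q\ln q]-\E[q^*\ln q^*]\leq\frac1{2(1-\tau)c}\,\E\sum_{i\in V^+}\psi_i+o(1).
\]
\end{lem}
\begin{proof}
For a positive block $B$ let $\chi_B=1-\min\{1,(\ell_B)_+/r\}$. Consider the following step from $y_B$ to $x_B$. Draw $z_B$ uniformly. Put $x_B=y_B$ with probability $\chi_B(y_B)\chi_B(z_B)$, and $x_B=z_B$ otherwise. This kernel is symmetric, and its operator is
\begin{equation}\label{eq-M}
M_Bg=\E_Bg+\chi_BG_B,\qquad G_B=g\,\E_B\chi_B-\E_B[\chi_Bg].
\end{equation}
Let $M$ be the product of the $M_B$ over the positive blocks. Let $y$ be uniform in the cell, and obtain $x$ by making all these steps independently. Then $x$ is uniform too.

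\begin{claim}\label{cl-cost}
$\E[q\ln q]-\E[Mq\ln Mq]\leq\frac1{2(1-\tau)c}\E\sum_{i\in V^+}\psi_i+o(1)$.
\end{claim}
\begin{proof}
The left side is the expected entropy of $q(x)$ given $y$. It is at most the sum over $B$ of the expected entropies in $x_B$. Fix $B$ and the coordinates of $x$ outside $B$, which are independent of $(y_B,x_B)$. Let $a_0$ be a median of $q$ on this fibre, and put $J=\sum_{i\in B}\E_B\psi_i$. Then $\E_B|q-a_0|\leq J$.

On $[\tau/2,1]^2$ the function $F(s,a)=s\ln(s/a)-s+a$ is Lipschitz, and $F(s,a)\leq(a-s)_++C(s-a)_+$. We bound the entropy by the mean of $F(q(x_B),a)$, choosing $a=a_0$ if $y_B\in H_B$ and $a=q(y_B)$ otherwise. If neither $x_B$ nor $y_B$ lies in $H_B$, then $x_B=y_B$ and $F=0$. If exactly one of them does, then $x_B=z_B$. As $y_B$ and $z_B$ are independent, the expected entropy is at most
\[
\E_B[F(q,a_0)\one_{H_B}]+C\pi_0(H_B)J\leq\E_B[(a_0-q)_+\one_{H_B}]+C\pi_0(H_B)J.
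\]
In the last step we applied Harris's inequality to $(q-a_0)_+$ and $\one_{H_B}$.

For $s<a_0$ the set $\{q<s\}$ has measure $\alpha\leq\frac12$ in the fibre. By Theorem \ref{thm-blocks}(a), its intersection with $H_B$ has measure at most
\[
\min\{\alpha,2^{-(1-\tau)c}\}\leq\frac{\alpha\log(1/\alpha)}{(1-\tau)c}.
\]
Apply Harper's inequality and integrate over $s$. This gives $\E_B[(a_0-q)_+\one_{H_B}]\leq J/(2(1-\tau)c)$. The error terms sum to at most $Cc2^{-c/2}$ in expectation.
\end{proof}

\begin{claim}\label{cl-energy}
The function $v=M(\ln Mq)$ satisfies $\E\sum_{i\in L}\omega_i^+\|D_iv\|_2^2\leq C(\vartheta c+1)$.
\end{claim}
\begin{proof}
For $i\in B$, the product rule in \eqref{eq-M} gives
\[
|D_iM_Bg(x)|\leq M_B|D_ig|(x)+r^{-1}|(u_B)_i|\,|G_B(x^i)|.
\]
Also $\|G_B\|_2^2\leq4\|g-\E_Bg\|_2^2\leq4\sum_{i\in B}\|D_ig\|_2^2$. For $i\notin B$ the operators $D_i$ and $M_B$ commute. So for any weights $\omega_i\in[0,1]$,
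\begin{equation}\label{eq-comm}
\sum_{i\in L}\omega_i\|D_iMg\|_2^2\leq2\sum_{i\in L}\omega_i\big\|M|D_ig|\big\|_2^2+\frac8{r^2}\sum_{i\in L}\|D_ig\|_2^2.
\end{equation}
With all weights equal to $1$ this yields $\E\sum_{i\in L}\|D_iMq\|_2^2\leq Cc$.

If $B=B(i)$ is positive, then $\chi_B\psi_i'=0$. So $M_B\psi_i'=\E_B\psi_i'$, and $\|M\psi_i'\|_2^2\leq\pi_0(H_B)m_i$. For the other $i$ we have \eqref{eq-omega}. Hence \eqref{eq-comm} gives $\E\sum_{i\in L}\omega_i^+\|D_iMq\|_2^2\leq C(\vartheta c+1)$. Finally $|D_i\ln Mq|\leq C|D_iMq|$, and the claim follows from \eqref{eq-comm} with $g=\ln Mq$.
\end{proof}

By the Fourier expansion, Cauchy--Schwarz and Claim \ref{cl-energy},
\[
|\E[(q-q^*)v]|\leq\frac Kc\Big(\E\sum_{i\in L}\omega_i^+\|D_iq\|_2^2\Big)^{1/2}\Big(\E\sum_{i\in L}\omega_i^+\|D_iv\|_2^2\Big)^{1/2}\to0.
\]
Since $s\ln a\leq s\ln s+a-s$ and $\E Mq=\E q^*$, we conclude that
\[
\E[Mq\ln Mq]=\E[qv]=\E[q^*(x)\ln Mq(y)]+o(1)\leq\E[q^*\ln q^*]+o(1).
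\]
Together with Claim \ref{cl-cost} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Suppose that the theorem fails for some $\eta>0$. Then there is a sequence of odd functions satisfying \eqref{eq-hyp}, with $\E f^2\to1$ and $I(f)\leq(1-\eta)w$. For $i=1,\ldots,n$ in turn, sort the two values of $f$ on each edge in direction $i$. This standard operation makes $f$ increasing, keeps its distribution and increases no influence. It also keeps $f$ odd. So the results above apply.

By Lemma \ref{lem-landau}, $\E[q^*\ln q^*]\leq\int_0^1y\ln y\,dy+o(1)=-\frac14+o(1)$. Since $-q\ln q\leq\sqrt{q(1-q)}=\frac12\sqrt{1-h^2}$, we have $\E[q\ln q]\geq-\sqrt\tau-o(1)$. Lemma \ref{lem-ent} now gives
\[
\E\sum_{i\in V^+}\psi_i\geq(1-\tau)\left(1-4\sqrt\tau-o(1)\right)\frac c2.
\]
Reversing all signs gives the same bound for $V^-$. The sets $V^+$ and $V^-$ are disjoint, and $\E\sum_{i\in L}\psi_i\leq cI(f)/w$. Therefore $I(f)\geq(1-\tau)(1-4\sqrt\tau-o(1))w$. This is a contradiction if $\tau$ is small enough.
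\end{proof}

\section{Maximum degree results for non-uniform families}

We first analyse Example \ref{ex-race}. Let $N\to\infty$ and $s=\lceil\log(N\log N)\rceil$. Choose $S_1,S_2,\ldots$ independently, each as the set of values of $s$ independent uniform elements of $\mathbb Z_N$. Call $X\subset\mathbb Z_N$ {\it typical} if $|X|/N$ is within $s^{-2}$ of $\frac12$, and $|X\cap(X+a)|/N$ is within $s^{-2}$ of $\frac14$ for all $a\neq0$.

\begin{lem}\label{lem-race}
If $X$ is typical and $i\notin X$, then $\Pr(X\in\hr)+\Pr(X^c\in\hr)=1$ and
\[
\Pr(X\notin\hr,\ X\cup\{i\}\in\hr)\leq(1+o(1))\frac sN.
\]
\end{lem}
\begin{proof}
Put $p(X)=\Pr(v_{S_1}(X)=1)$ and $\lambda=N2^{-s}=o(1)$. A given translate of $S_1$ lies in $X$ with probability $(1+o(1))2^{-s}$, and likewise for $X^c$. Two given translates each lie in one of $X,X^c$ with probability $O(4^{-s})$. By inclusion--exclusion, $p(X)$ and $p(X^c)$ are both $(1+o(1))\lambda$. Moreover
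\begin{equation}\label{eq-ratio}
\Pr(X\in\hr)=\frac{p(X)}{p(X)+p(X^c)},
\end{equation}
which gives the first assertion.

Suppose that $v_{S_1}(X\cup\{i\})=1\neq v_{S_1}(X)$. One possibility is that a translate through $i$ lies in $X\cup\{i\}$; this has probability at most $(2+o(1))s2^{-s}$. Otherwise a translate through $i$ lies in $X^c$ and another translate lies in $X$; this has probability $O(sN4^{-s})$. So adding $i$ raises $p(X)$ by at most $(2+o(1))\lambda s/N$. In the same way it lowers $p(X^c)$ by at most this amount. Hence \eqref{eq-ratio} rises by at most $(1+o(1))s/N$. As $\hr$ is an up-set, this is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Adding sets does not decrease the diversity, so $\gamma(n)$ is attained by a maximal intersecting family. Take $f$ and $\delta$ as in Proposition \ref{prop-dict}. If $\delta\leq(\log n)/n$, then Theorem \ref{main-3} gives $n\delta\geq I(f)\geq(1-o(1))\log n$. This proves the upper bound on $\gamma(n)$.

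For the lower bound take $N=n$. By Azuma's inequality a uniformly random set is typical with probability $1-O(N^{-2})$. So Lemma \ref{lem-race} gives
\[
\E|\hr|=(1-O(n^{-2}))2^{n-1},\qquad\E\left[|\hr(i)|-|\hr(\bar i)|\right]\leq(1+o(1))2^{n-1}\frac{\log n}{n}.
\]
All degrees of $\hr$ are equal. Hence $\E\gamma(\hr)=\E|\hr(\bar i)|\geq2^{n-2}(1-(1+o(1))\frac{\log n}{n})$.
\end{proof}

\section{Maximum degree results for uniform families}

To pass from $k$-sets to the cube we use random pairs. A {\it transversal} of disjoint pairs is a set consisting of one element from each pair. For the standard facts on the Johnson scheme used below, see \cite{GM}.

\begin{lem}\label{lem-sample}
Let $\ha\subset\binom{[2l+e]}{l}$ have density $\alpha$, where $l\geq1$ and $e\geq0$. Choose $l$ disjoint pairs uniformly at random, and let $J$ be the proportion of their transversals that lie in $\ha$. Then $\E J=\alpha$ and $\Var J\leq C\alpha(e+1)/l$, with $C$ absolute.
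\end{lem}
\begin{proof}
The mean is clear. First choose the union $W$ of the pairs. Averaging from $l$-sets to $2l$-sets has squared second singular value $e/(2(l+e))$. So the density of $\ha$ in $\binom Wl$ has variance at most $\alpha e/l$. Conditioning on $W$, we may assume $e=0$.

Now $\E J^2=\langle\one_\ha,P\one_\ha\rangle$, where $P$ moves from one random transversal to an independent transversal of the same pairs. The operator $P$ commutes with permutations. So it acts as a scalar $\lambda_j$ on the $j$th eigenspace of the Johnson scheme, which has dimension $\binom{2l}{j}-\binom{2l}{j-1}$.

In $\pm1$ coordinates, $Px_1=0$ and $P(x_1x_2)=(x_1x_2-1)/(2l)$. Thus $\lambda_1=0$ and $\lambda_2=1/(2l)$. If $|F\setminus F'|=a$, then $P(F,F')=2^{-l}\binom la^{-1}$. Hence the trace of $P^2$ is $(l+1)4^{-l}\binom{2l}{l}\leq l+1$. For $3\leq j\leq l$ the dimension is $\Omega(l^3)$, so $|\lambda_j|=O(1/l)$.
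\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Put $d=n-2k$ and $w=\log\frac1\varepsilon$. For an up-set $\hu$, call a set $F\not\ni i$ {\it $i$-pivotal} if $F\notin\hu$ and $F\cup\{i\}\in\hu$. Let $\alpha_l$ be the density of $\hu$ in $\binom{[n]}{l}$. Then $\alpha_{l+1}-\alpha_l$ is the average over $i$ of the density of $i$-pivotal sets in $\binom{[n]\setminus\{i\}}{l}$. In particular, the densities of an up-set are non-decreasing.

\smallskip
{\it Upper bound.} Let $\hf\subset\binom{[n]}{k}$ be intersecting, with $\gamma(\hf)=(\frac12-\xi)\binom{n-1}{k}$. We must show that $\xi\geq(\frac12-o(1))\varepsilon w$, so assume $\xi\leq\varepsilon w$. Extend $\hf$ to a maximal intersecting family $\hu\subset2^{[n]}$. Then $\alpha_k\geq\frac12-\xi$ and $\alpha_{n-l}=1-\alpha_l$. By averaging and symmetry there is $l$ with $k\leq l\leq\frac{n-1}2$ and $\alpha_{l+1}-\alpha_l\leq2\xi/d$.

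In $\binom{[n]\setminus\{i\}}{l}$ the family $\hu(\bar i)$ has density at least $\frac12-\xi$. By complementation, $\hu(i)$ has density at most $\frac12+\xi$ there. So the $i$-pivotal $l$-sets have density at most $2\xi$.

Let $\ha_{ij}$ consist of the sets $E\in\binom{[n]\setminus\{i,j\}}{l-1}$ for which exactly one of $E\cup\{i\}$ and $E\cup\{j\}$ lies in $\hu$, and let $a_{ij}$ be its density. For such $E$, either $E\cup\{j\}$ is $i$-pivotal or $E\cup\{i\}$ is $j$-pivotal. Consequently $a_{ij}\leq4\xi(n-1)/l\leq9\varepsilon w$, and the average of $a_{ij}$ over $i\neq j$ is at most $4\xi/d$.

Choose $l$ disjoint ordered pairs at random. For $z\in\{-1,1\}^l$ let $g(z)\in\{0,1\}$ indicate whether the transversal selected by $z$ lies in $\hu$. Opposite transversals are disjoint, so $g(z)g(-z)=0$. Thus $f(z)=g(z)-g(-z)$ is odd, and the expectation of $\|f\|_2^2$ is $2\alpha_l\geq1-2\xi$. Also $I_a(f)\leq J_a:=\Pr_z(g(z)\neq g(z^a))$, and
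\begin{equation}\label{eq-total}
\E\sum_aJ_a\leq\frac{4l\xi}{d}\leq\frac{2\xi}{\varepsilon}\leq2w.
\end{equation}
Given that the $a$th pair is $(i,j)$, Lemma \ref{lem-sample} for $\ha_{ij}$ bounds the mean of $J_a^2$ by $a_{ij}^2+C\varepsilon a_{ij}\leq C\varepsilon wa_{ij}$. So the set $A=\{a\colon J_a>\varepsilon w^3\}$ satisfies $\E\sum_{a\in A}J_a\leq C/w$.

The function $\tilde f=\E_Af$ is odd, its influences are at most $\varepsilon w^3$, and $I(\tilde f)\leq\sum_aJ_a$. By Poincar\'e's inequality, $\|\tilde f\|_2^2\geq\|f\|_2^2-\sum_{a\in A}J_a$, which is $1-o(1)$ with probability $1-o(1)$. In that event Theorem \ref{main-3} gives $\sum_aJ_a\geq(1-o(1))w$. By \eqref{eq-total}, $\xi\geq(\frac12-o(1))\varepsilon w$.

\smallskip
{\it Lower bound.} Let $N=\min\{n,\lceil w/\varepsilon\rceil\}$, so that $N\geq1/\varepsilon$ and $s\sim w$. Identify $\mathbb Z_N$ with $[N]$ and take $\hr$ as in Section 4. Put
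\[
\hu=\{F\subset[n]\colon F\cap[N]\in\hr\},\qquad\hf=\hu\cap\binom{[n]}{k}.
\]
For $k-1\leq l\leq n-k$, the trace on $[N]$ of a random $l$-set is typical with probability $1-O(N^{-2})$. This follows from Azuma's inequality, exposing the $N$ memberships one at a time, since $\varepsilon=o(s^{-2})$. So Lemma \ref{lem-race} gives $\E[\alpha_k+\alpha_{n-k}]=1-O(N^{-2})$, and $\E[\alpha_{l+1}-\alpha_l]\leq(1+o(1))s/n$ for $k\leq l<n-k$. Therefore
\[
\E\alpha_k\geq\tfrac12-\left(\tfrac12+o(1)\right)\varepsilon w.
\]

If $N=n$, then $\hf$ is regular and $\gamma(\hf)=\alpha_k\binom{n-1}{k}$, so we are done. Otherwise let $\beta$ be the density of $i$-pivotal $(k-1)$-sets for $i\in[N]$. It does not depend on $i$, and $\E\beta=O(s/N)=O(\varepsilon)$. Elements outside $[N]$ have no pivotal sets. Since $\hu(\bar i)$ is an up-set, the density of $\hf(i)$ exceeds that of $\hf(\bar i)$ by at most $\beta$, for every $i\in[n]$. Hence $\gamma(\hf)\geq(\alpha_k-\beta)\binom{n-1}{k}$, and taking expectations completes the proof.
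\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-reg}]
A regular family satisfies $\gamma(\hf)/\binom{n-1}{k}=|\hf|/\binom nk$, so Theorem \ref{main-2} gives the upper bound. For fixed $d$ and large $n$ the construction above has $N=n$, and it is invariant under $\mathbb Z_n$.
\end{proof}

\noindent{\bf Remark.} We have not tried to optimize the $o(1)$ terms. The value of $\gamma(n,k)$ when $n/k$ is a fixed constant between $2$ and $4$ is not determined by these results.

\end{document}
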